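\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\numberwithin{equation}{section}

\title[Frequencies of the fractional obstacle problem]{Accumulation and dimension dependence of frequencies in the obstacle problem for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the set of admissible frequencies of the thin obstacle problem of order $s\in(0,1)$ depends on the dimension. For every $s$ and every odd $k\ge3$, we show that the frequencies of all dimensions together have an accumulation point in $(k+s,k+1)$. In particular, the Signorini problem has infinitely many frequencies between $\frac72$ and $4$. For $s\le\frac14$ and for $s\ge\frac12$, which includes the Signorini problem, we also prove that no dimension contains all frequencies, so that new ones appear in infinitely many dimensions. The construction is guided by the small order limit. We show that, as $s\to0^+$, the frequencies in $(k,k+2s)$ behave like $k+s+\mu s^2$, where $\mu$ is an eigenvalue of a finite dimensional nonlinear problem for the logarithmic Laplacian.
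\end{abstract}

\maketitle

{\footnotesize
\textit{Keywords:} Thin obstacle problem, admissible frequencies, small order expansion, logarithmic Laplacian.

\textit{MSC2020:} 35R35, 35R11, 33C55.
}

\section{Introduction}\label{intro}

The obstacle problem for the fractional Laplacian $(-\Delta)^s$, $s\in(0,1)$, is the basic example of a nonlocal free boundary problem. For $s=\frac12$ it corresponds to the classical Signorini problem, see e.g. \cite{ACS,CSS,FR,FoSp} and the references therein. Through the extension of \cite{CS} and the monotonicity formula of \cite{CSS}, the study of its free boundary in $\R^n$ leads to homogeneous functions $u=u(x,y)$ on $\R^n\times\R$ which are even in $y$ and solve
\begin{equation}\label{eq:thin}
\left\{\begin{aligned}
u&\ge0&&\text{on $\{y=0\}$,}\\
\operatorname{div}(|y|^{1-2s}\nabla u)&\le0&&\text{in $\R^{n+1}$,}\\
\operatorname{div}(|y|^{1-2s}\nabla u)&=0&&\text{in $\R^{n+1}\setminus\{y=0,\ u=0\}$.}
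\end{aligned}\right.
\end{equation}
Free boundary points are classified by the degree of $u$, which is called the frequency. We consider the sets
$$
\cF_{n,s}:=\{\lambda>0\,:\,\text{\eqref{eq:thin} has a $\lambda$-homogeneous solution $u\ne0$}\},\qquad \cF_{\infty,s}:=\bigcup_{n\ge1}\cF_{n,s}.
$$
Adding a dummy variable shows that $\cF_{n,s}\subset\cF_{n+1,s}$. To determine these sets is one of the main open problems of the subject, see \cite{FoSp,FR,SY2}.

Let us recall what is known. In the plane one has
$$
\cF_{1,s}=\{2m,\ 2m-1+s,\ 2m-2+2s\,:\,m\ge1\},
$$
and Focardi and Spadaro \cite{FoSp} proved that other values can only occur on a part of the free boundary of dimension at most $n-2$. In the interval $(0,2]$, the set $\cF_{n,s}$ does not depend on $n$, see \cite{ACS,CSS}. For $s=\frac12$, the integers are isolated in $\cF_{n,s}$ by results of Colombo, Spolaor and Velichkov \cite{CSV} and of Savin and Yu \cite{SY1}. Franceschini and Savin \cite{FS1} excluded the intervals $(2m,2m+1)$ in all dimensions, and Carducci and Colombo \cite{CC} obtained corresponding gaps for general $s$. It had been conjectured that only the planar values occur, at least in low dimensions, see \cite{FR}. This was disproved by Franceschini and Savin \cite{FS2}, whose work is the closest to ours. For every odd $k$ they constructed a solution in $\R^3$ with frequency in $(k,k+1)$, and they deduced that $\cF_{2,1/2}\ne\cF_{1,1/2}$.

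Once the planar list is known to be incomplete, two questions arise.
\begin{enumerate}
\item[(Q1)] Is there still a discrete list which contains the frequencies of all dimensions? In other words, is $\cF_{\infty,s}$ locally finite?
\item[(Q2)] Is the list complete in some finite dimension? In other words, is $\cF_{n,s}=\cF_{\infty,s}$ for some $n$?
\end{enumerate}
To our knowledge, both questions have been open for every $s$, and it was not known whether $\cF_{n,s}\neq\cF_{2,s}$ for any $n\ge3$. We answer both in the negative for the Signorini problem. More generally, we settle (Q1) for all $s$, and (Q2) for all $s\notin(\frac14,\frac12)$.

Our point of departure is the work of Feulefack, Jarohs and Weth \cite{FJW}. They showed that the Dirichlet eigenvalues of $(-\Delta)^s$, which all tend to $1$ as $s\to0^+$, are separated at the next order by the logarithmic Laplacian of Chen and Weth \cite{CW}. Their method is to expand the symbol and to pass to the limit in a variational characterization. Frequencies are nonlinear eigenvalues which also collapse as $s\to0^+$, and we shall see that the same idea separates them. The resulting formula indicates which solutions to look for in high dimensions.

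Some notation is needed for the statements. By a solution of \eqref{eq:thin} we mean a function $u\in H^1_{loc}(\R^{n+1},|y|^{1-2s})$, even in $y$, such that $u(\cdot,0)\ge0$ and
\begin{equation}\label{eq:weak}
\int_{\R^{n+1}}|y|^{1-2s}\,\nabla u\cdot\nabla v\,dxdy\ge0
\end{equation}
for all compactly supported $v$ in the same space which are even in $y$ and satisfy $(u+v)(\cdot,0)\ge0$. For odd $k\ge3$ and $l\in\N_0$ we put
\begin{equation}\label{eq:alpha}
J_k:=\bigl(k+\max\{0,2s-1\},\,k+\min\{2s,1\}\bigr),\qquad
\alpha_l(\lambda):=\frac{\Gamma(\frac{l-\lambda}{2}+s)}{\Gamma(\frac{l-\lambda}{2})}.
\end{equation}
Thus $k+s\in J_k$, and $J_k=(k,k+1)$ if $s=\frac12$. Let $\gamma_d$ be the standard Gaussian measure on $\R^d$. Let $h_j$, $j \in \N_0$, be the Hermite polynomials normalized in $L^2(\gamma_1)$, and write $\phi_j:=\int\phi h_j\,d\gamma_1$. For $\lambda\in J_k$ we define
\begin{equation}\label{eq:Einfty}
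E_\infty(\lambda):=\inf\Bigl\{\sum_{j\ne1}\alpha_{jk}(\lambda)\,\phi_j^2\,:\,\phi\in L^2(\gamma_1),\ \phi\ge0,\ \phi_1=1\Bigr\}.
\end{equation}
We can now state our main result.

\begin{thm}\label{thm:main}
Let $s\in(0,1)$.
\begin{enumerate}
\item[(i)] For every odd $k\ge3$, the equation $E_\infty(\lambda)=|\alpha_k(\lambda)|$ has a unique solution $\lambda_{k,s}\in J_k$, and $\lambda_{k,s}>k+s$.
\item[(ii)] For every odd $k\ge3$, the number $\lambda_{k,s}$ is the limit of a strictly increasing sequence in $\cF_{\infty,s}$.
\item[(iii)] Let $s\in(0,\frac14]\cup[\frac12,1)$ and $n\in\N$. Then $\operatorname{dist}(\lambda_{k,s},\cF_{n,s})>0$ for all sufficiently large odd $k$.
\end{enumerate}
\end{thm}

The answers to (Q1) and (Q2) follow.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item[(i)] For every $s\in(0,1)$ and every odd $k\ge3$, the cardinality of $\cF_{n,s}\cap(k+s,k+1)$ tends to infinity as $n\to\infty$. In particular, $\cF_{\infty,1/2}\cap(\frac72,4)$ is infinite.
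\item[(ii)] If $s\in(0,\frac14]\cup[\frac12,1)$, then $\cF_{\infty,s}\setminus\cF_{n,s}$ is infinite for every $n$. Consequently, $\cF_{n,s}\ne\cF_{n+1,s}$ for infinitely many $n$.
\end{enumerate}
\end{cor}

\begin{remark}
For $s\in(\frac14,\frac12)$ we do not settle (Q2). In this range, Theorem~\ref{thm:main}(ii) only shows that $\cF_{n,s}$ cannot be both locally finite and equal to $\cF_{\infty,s}$. We also do not determine the dimensions in which new frequencies appear.
\end{remark}

We now turn to the small order limit. Let $n\ge2$, and let $S$ be the unit sphere of $\R^n$ with its uniform probability measure. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(S)$. The \emph{profile} of a homogeneous solution $u$ is the restriction of $u(\cdot,0)$ to $S$. Let $\cP_k\subset L^2(S)$ be the space of restrictions of homogeneous polynomials of degree $k$, and let $\Pi$ be the orthogonal projection onto $\cP_k$. With $\psi=\Gamma'/\Gamma$, let $B$ be the operator which multiplies spherical harmonics of degree $l$ by
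\begin{equation}\label{eq:b}
b_l:=\psi\Bigl(\frac{l+n+k}{2}\Bigr)+\psi\Bigl(\frac{1+|l-k-1|}{2}\Bigr).
\end{equation}
Up to the constant $2\log2$, this is the logarithmic Laplacian on functions homogeneous of degree $k$, defined by analytic continuation in the degree and by taking finite parts at the poles.

\begin{thm}\label{thm:small}
Let $n\ge2$, and let $k\ge3$ be odd.
\begin{enumerate}
\item[(i)] There is $C=C(n,k)$ such that $|\lambda-k-s|\le Cs^2$ for all $s\in(0,\frac14]$ and $\lambda\in\cF_{n,s}\cap(k,k+2s)$.
\item[(ii)] Let $s_i\to0^+$ and $\lambda_i\in\cF_{n,s_i}\cap(k,k+2s_i)$, and let $f_i$ be corresponding profiles with $\|f_i\|^2=\frac12$. Then, along a subsequence,
$$
\lambda_i=k+s_i+\mu s_i^2+o(s_i^2)\qquad\text{and}\qquad f_i\to P^+\quad\text{in $L^2(S)$,}
$$
where $P\in\cP_k$ and $\mu\in\R$ satisfy $\|P\|=1$ and
\begin{equation}\label{eq:limitproblem}
2\,\Pi\bigl(1_{\{P>0\}}BP^-\bigr)=\mu P,\qquad \mu=\tfrac12\bigl(\la|P|,B|P|\ra-\la P,BP\ra\bigr).
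\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}
Theorem~\ref{thm:small} is not formally needed for Theorem~\ref{thm:main}, but it explains the proof. By \eqref{eq:limitproblem}, a frequency measures how the mass of $|P|$ is spread over the spherical harmonics. If $P$ is a harmonic polynomial with an almost Gaussian distribution, which is possible in high dimensions, then this mass sits on the degrees $0,2k,4k,\dots$, far away from the minimum of $b_l$ near $l=k+1$. This suggests \eqref{eq:Einfty}. The function $|P|$ is also our test function in the proof of Theorem~\ref{thm:main}(iii) for $s\le\frac14$. That proof ends with an inequality which reads $\log2>\frac12$ at first order in $s$.
\end{remark}

We proceed as follows. In Section~\ref{sec:sphere} we rewrite \eqref{eq:thin} as a complementarity problem for a multiplier on $S$, and we give a variational criterion for the existence of symmetric solutions. The use of symmetric solutions to find new frequencies goes back to \cite{FS2}. Theorem~\ref{thm:small} is proved in Section~\ref{sec:small}. In Section~\ref{sec:large} we apply the scheme of \cite[Section 2]{FJW} with $\frac1n$ as the small parameter, so upper bounds come from test functions and lower bounds from compactness. The main point there is a \emph{strict} upper bound, which keeps the approximating frequencies different from their limit. Section~\ref{sec:fixed} contains two restrictions on the frequencies of a fixed dimension. In Section~\ref{sec:end} we combine these results. The reduction to the sphere is carried out in the appendix.

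\medskip
\textbf{Notation.} We put $v^\pm:=\max\{\pm v,0\}$. We let $\pi_l$ be the projection onto the spherical harmonics of degree $l$ on $S$, and we put $\Lambda_l:=l(l+n-2)$. The space $H^\sigma(S)$ is normed by $(\sum_l(1+l)^{2\sigma}\|\pi_lf\|^2)^{1/2}$, and $\la\cdot,\cdot\ra$ also denotes the duality between $H^s(S)$ and $H^{-s}(S)$. From now on, $n\ge2$ and $k\ge3$ is odd. We put $I_k:=\{1,3,\dots,k\}$, so that $\Pi=\sum_{l\in I_k}\pi_l$.

\section{Reduction to the sphere and a variational criterion}\label{sec:sphere}

All multipliers in this paper are built from the meromorphic function $\tau(x):=\Gamma(x+s)/\Gamma(x)$. We begin with its elementary properties.

\begin{lemma}\label{lem:tau}
The function $\tau$ is strictly increasing on every real interval without poles. On $[0,\infty)$ it is concave and satisfies $0\le\tau(x)\le x^s$, and $\tau(x)/x^s\to1$ as $x\to\infty$. Moreover,
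\begin{equation}\label{eq:reflection}
\tau(x)=\frac{\sin\pi x}{\sin\pi(x+s)}\,\tau(1-s-x).
\end{equation}
\end{lemma}

\begin{proof}
For $x>0$, the binomial series gives
$$
\Gamma(1-s)\tau(x)=x\int_0^1v^{x+s-1}(1-v)^{-s}\,dv=\sum_{i\ge0}\frac{\Gamma(s+i)}{\Gamma(s)\,i!}\,\frac{x}{x+s+i}.
$$
The series converges locally uniformly away from $-s-\N_0$, so it represents $\Gamma(1-s)\tau$ there. Monotonicity and concavity now follow term by term. The remaining claims follow from the log-convexity of $\Gamma$, Stirling's formula and the reflection formula.
\end{proof}

For $\lambda=k+t\in J_k$ we have $\alpha_l=\alpha_l(\lambda)=\tau(\frac{l-\lambda}{2})$, and we define
\begin{equation}\label{eq:a}
a_l=a_l(\lambda):=\tau\Bigl(\frac{l+n+\lambda}{2}-s\Bigr)\alpha_l(\lambda),\qquad A=A_\lambda:=\sum_{l\ge0}a_l\pi_l .
\end{equation}
Up to the factor $4^s$, this is the classical multiplier of $(-\Delta)^s$ on functions homogeneous of degree $\lambda$. By \eqref{eq:reflection}, for $l\le k$ we have
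\begin{equation}\label{eq:signs}
\alpha_l=\tau\Bigl(1-s+\frac{\lambda-l}{2}\Bigr)\cdot
\begin{cases}\ \ \rho_e(t),&\text{$l$ even,}\\-\rho_o(t),&\text{$l$ odd,}\end{cases}
\end{equation}
where
$$
\rho_e(t):=\frac{\cos\frac{\pi t}{2}}{\cos\pi(s-\frac t2)},\qquad
\rho_o(t):=\frac{\sin\frac{\pi t}{2}}{\sin\pi(s-\frac t2)}.
$$
Both numbers are positive, because $\frac t2$ and $s-\frac t2$ lie in $(0,\frac12)$. Hence $a_l<0$ for $l\in I_k$, whereas $a_l$ is positive and comparable to $(1+l)^{2s}$ for $l\notin I_k$. We put $A^+:=A(1-\Pi)$.

For $0\le l\le k$, the two arguments of $\tau$ in \eqref{eq:a} and \eqref{eq:signs} have a sum independent of $l$, and their difference is $l+\frac n2-1\ge0$. Since $\log\tau$ is concave on $(0,\infty)$, it follows that
\begin{equation}\label{eq:monotone}
a_l\le a_0\quad\text{for even $l<k$,}\qquad |a_l|\ge|a_k|\quad\text{for $l\in I_k$.}
\end{equation}

The following reformulation comes from separation of variables. Its proof is given in the appendix.

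\begin{prop}\label{prop:reduction}
Let $\lambda\in J_k$. Passing to the profile is a bijection between the $\lambda$-homogeneous solutions of \eqref{eq:thin} and the functions $f\in H^s(S)$ with
\begin{equation}\label{eq:compl}
f\ge0,\qquad A_\lambda f\ge0,\qquad\la f,A_\lambda f\ra=0.
\end{equation}
\end{prop}

Every solution $f\ne0$ of \eqref{eq:compl} satisfies $\Pi f\ne0$, since $A$ is positive definite on the kernel of $\Pi$. We now use symmetry to prescribe $\Pi f$.

\begin{defi}
A spherical harmonic $P$ of degree $k$ with $\|P\|=1$ is called \emph{rigid} if there is a finite group $G\subset O(n)$ such that the space of $G$-invariant elements of $\cP_k$ equals $\R P$. In this case we put, for $\lambda\in J_k$,
$$
E_P(\lambda):=\inf\bigl\{\la f,A_\lambda^+f\ra\,:\,f\in H^s(S),\ f\ge0,\ \la f,P\ra=1\bigr\}.
$$
\end{defi}

\begin{lemma}\label{lem:criterion}
Let $P$ be rigid. Then $E_P$ is continuous on $J_k$, and $E_P(\lambda)$ is attained by a function $f$ with $\Pi f=P$. If $E_P(\lambda)=|a_k(\lambda)|$, then $\lambda\in\cF_{n,s}$.
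\end{lemma}

\begin{proof}
Since $P$ is odd, $2P^+$ is admissible. Averaging over $G$ preserves the constraints and does not increase the convex, rotation invariant functional $\la f,A^+f\ra$. We may therefore minimize among $G$-invariant functions. These satisfy $\Pi f=P$, so minimizing sequences are bounded in $H^s(S)$, and a minimizer $f$ exists by weak lower semicontinuity.

For $x,x'>0$, the quotient $\tau(x')/\tau(x)$ lies between $1$ and $x'/x$ by Lemma~\ref{lem:tau}. Hence $a_l(\lambda')/a_l(\lambda)\to1$ as $\lambda'\to\lambda$, uniformly in $l$. This gives the continuity of $E_P$.

Finally, let $v\in H^s(S)$ be nonnegative. For small $\eps\ge0$ we have
$$
\la f+\eps v,A^+(f+\eps v)\ra\ge E_P(\lambda)\la f+\eps v,P\ra^2,
$$
with equality at $\eps=0$. Thus $\la v,A^+f\ra\ge E_P(\lambda)\la v,P\ra$. If $E_P(\lambda)=|a_k|$, we obtain $Af=A^+f-|a_k|P\ge0$ and $\la f,Af\ra=0$, so Proposition~\ref{prop:reduction} applies.
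\end{proof}

\section{Small order expansion of frequencies and \texorpdfstring{$L^2$}{L2}-convergence of profiles}\label{sec:small}

In this section we prove Theorem~\ref{thm:small}. We assume that $s\in(0,\frac14]$ and that $\lambda=k+t$ with $t\in(0,2s)$. Unless stated otherwise, constants depend only on $n$ and $k$.

Put $r:=\rho_o(t)$. Let $d_l:=|a_l|/r$ for $l\in I_k$, let $d_l:=a_l$ otherwise, and let $D:=\sum_ld_l\pi_l$. Then
\begin{equation}\label{eq:split}
A=D-(1+r)D\Pi .
\end{equation}
The next lemma is the counterpart of the symbol estimates in \cite[Section 2]{FJW}.

\begin{lemma}\label{lem:expansion}
We have $d_l\ge c>0$ for all $l$, and
$$
\|Dv-v-sBv\|\le Cs^2\|v\|_{H^1(S)}\qquad\text{for $v\in H^1(S)$.}
$$
\end{lemma}

\begin{proof}
By \eqref{eq:a} and \eqref{eq:signs}, $d_l$ is a product of two values of $\tau$, multiplied by $\rho_e(t)=1+O(s^2)$ if $l<k$ is even. The two arguments are at least $\frac14$, and they differ by $O(s)$ from the arguments of $\psi$ in \eqref{eq:b}. Since $\psi$ is Lipschitz on $[\frac14,\infty)$ and $\log\tau(x)=\int_x^{x+s}\psi$, we get $\log d_l=sb_l+O(s^2)$ uniformly in $l$. Moreover, $-C\le b_l\le2\log(1+l)+C$. Hence $d_l\ge c$ and
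$$
|d_l-1-sb_l|\le Cs^2(1+b_l^2)(1+l)^{1/2}\le Cs^2(1+l).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $f\ne0$ solve \eqref{eq:compl}. We normalize $f$ so that $Q:=(1+r)\Pi f$ satisfies $\|Q\|=1$. By \eqref{eq:split}, we have $g:=Af=D(f-Q)$. Suppose that $\tilde f\in H^1(S)$ and $\tilde g\in L^2(S)$ are nonnegative with $\tilde f\tilde g=0$, and put $R:=\tilde g-D(\tilde f-Q)$. Then
$$
\la f-\tilde f,D(f-\tilde f)\ra-\la f-\tilde f,R\ra=\la f-\tilde f,g-\tilde g\ra=-\la f,\tilde g\ra-\la\tilde f,g\ra\le0,
$$
and therefore
\begin{equation}\label{eq:stability}
\|f-\tilde f\|\le C\|R\|.
\end{equation}
Since $Q$ is odd, we have $\Pi Q^+=Q/2$. Consequently,
\begin{equation}\label{eq:projection}
\Pi(f-Q^+)=\Bigl(\frac1{1+r}-\frac12\Bigr)Q=-\frac{\tan\frac{\pi(t-s)}{2}}{2\tan\frac{\pi s}{2}}\,Q .
\end{equation}

We first take $\tilde f=Q^+$ and $\tilde g=Q^-$. The functions $Q^\pm$ are bounded in $H^1(S)$, so $R=(1-D)Q^-$ satisfies $\|R\|\le Cs$ by Lemma~\ref{lem:expansion}. Thus $\|f-Q^+\|\le Cs$, and (i) follows from \eqref{eq:projection}. We also see that $\|f\|^2=\frac12+O(s)$, so our normalization agrees asymptotically with the one in (ii).

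To prove (ii), we omit the index $i$ and pass to a subsequence with $Q\to P$ in $\cP_k$. Then $f\to P^+$ in $L^2(S)$. Moreover, $BQ^-\to BP^-$ in $L^2(S)$, since $Q^-\to P^-$ in $L^2(S)$ with bounded $H^1$-norms. Given $\eps>0$, we choose $w\in C_c^\infty(\{P>0\})$ and $v\in C_c^\infty(\{P<0\})$ with
$$
\|w+1_{\{P>0\}}BP^-\|+\|v-1_{\{P<0\}}BP^-\|\le\eps .
$$
Far enough along the sequence, $\tilde f=Q^++sw$ and $\tilde g=Q^-+sv$ are nonnegative and $\tilde f\tilde g=0$. For this choice, Lemma~\ref{lem:expansion} gives $R/s\to v-w-BP^-$ in $L^2(S)$. The limit has norm at most $\eps$, as $\{P=0\}$ is a null set. Since $\eps$ is arbitrary, \eqref{eq:stability} yields
$$
\frac{f-Q^+}{s}\to-1_{\{P>0\}}BP^-\qquad\text{in $L^2(S)$.}
$$
Inserting this into \eqref{eq:projection}, we find that $(t-s)/s^2$ has a limit $\mu$ which satisfies the first identity in \eqref{eq:limitproblem}. Testing it with $P$ gives $\mu=2\la P^+,BP^-\ra$, which is the second identity.
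\end{proof}

\section{Asymptotics in large dimensions}\label{sec:large}

Throughout this section, $s\in(0,1)$ and $k$ are fixed. By Lemma~\ref{lem:tau}, for $\lambda\in J_k$ we have
\begin{equation}\label{eq:nlimit}
\lim_{n\to\infty}\frac{a_l(\lambda)}{\tau(n/2)}=\alpha_l(\lambda)\quad\text{for every $l$,}\qquad
\frac{a_l(\lambda)}{\tau(n/2)}\ge\alpha_l(\lambda)\ge c>0\quad\text{for $l\notin I_k$,}
\end{equation}
where $c$ does not depend on $l$ or $n$. We first study the limit problem \eqref{eq:Einfty}. The following lemma contains Theorem~\ref{thm:main}(i).

\begin{lemma}\label{lem:Einfty}
For $\lambda\in J_k$, the infimum $E_\infty(\lambda)$ is attained, and
\begin{equation}\label{eq:Elower}
E_\infty(\lambda)\ge\Bigl(\frac{2}{\pi}\,\frac1{\alpha_0}+\Bigl(1-\frac2\pi\Bigr)\frac1{\alpha_{2k}}\Bigr)^{-1}\ge\min\{\alpha_0,\alpha_{2k}\}.
\end{equation}
The function $E_\infty-|\alpha_k|$ is continuous and strictly decreasing on $J_k$, and it has a zero $\lambda_{k,s}>k+s$.
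\end{lemma}

\begin{proof}
Let $\zeta$ denote the variable in $\R$. The function $2\zeta^+\in H^1(\gamma_1)$ is admissible and has finite energy, since $\alpha_{jk}=O(j)$. Minimizing sequences are bounded in $L^2(\gamma_1)$, so a minimizer $\phi$ exists by weak compactness and Fatou's lemma.

We write $|\zeta|=\sum_{j\text{ even}}c_jh_j$, where $c_0^2=\frac2\pi$ and $\sum c_j^2=1$. Since $\phi\ge0$, we have
$$
1=\int\phi\,\zeta\,d\gamma_1\le\int\phi\,|\zeta|\,d\gamma_1=\sum_{j\text{ even}}c_j\phi_j\le E_\infty(\lambda)^{1/2}\Bigl(\sum_{j\text{ even}}\frac{c_j^2}{\alpha_{jk}}\Bigr)^{1/2}.
$$
This gives \eqref{eq:Elower}, because $\alpha_{jk}\ge\alpha_{2k}$ for $j\ge2$.

Continuity follows as in Lemma~\ref{lem:criterion}. By Lemma~\ref{lem:tau}, every $\alpha_l$ is strictly decreasing on $J_k$, and hence so is $E_\infty-|\alpha_k|=E_\infty+\alpha_k$. At $\lambda=k+s$ we have $\rho_e=\rho_o=1$, so that
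$$
|\alpha_k|=\tau\Bigl(\frac{2-s}{2}\Bigr)<\alpha_{2k}=\tau\Bigl(\frac{k-s}{2}\Bigr)<\alpha_0=\tau\Bigl(\frac{k+2-s}{2}\Bigr).
$$
Thus $E_\infty>|\alpha_k|$ at this point, by \eqref{eq:Elower}.

It remains to see that $E_\infty<|\alpha_k|$ near the right endpoint of $J_k$. If $s\le\frac12$, this holds because $|\alpha_k|\to\infty$ there and $E_\infty$ is nonincreasing. If $s>\frac12$, then $\alpha_0\to0$, while $|\alpha_k|$ increases. We test with a multiple of $(\zeta+M)^+=\zeta+M+(\zeta+M)^-$. Since $(\zeta+M)^-\to0$ in $H^1(\gamma_1)$ as $M\to\infty$, we obtain $E_\infty(\lambda)\to0$ by letting first $\lambda\to k+1$ and then $M\to\infty$.
\end{proof}

The next lemma transfers Hermite expansions to spheres of large dimension. It is a spherical version of facts known in connection with the fourth moment theorem, see \cite{NO,L}, and we include the short proof. For a function $Y$ on $\R^n$ we put $\tilde Y(\omega):=Y(\sqrt n\,\omega)$, $\omega\in S$. For $\beta\in\N_0^d$ we put $h_\beta:=h_{\beta_1}\otimes\dots\otimes h_{\beta_d}$.

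\begin{lemma}\label{lem:hermite}
Fix $d\in\N$ and $w\in\N^d$. Along a sequence of dimensions $n\to\infty$, let $Y=(Y_1,\dots,Y_d)$ consist of homogeneous polynomials on $\R^n$ of degrees $w_1,\dots,w_d$. Assume that all joint moments of $Y$ under $\gamma_n$ converge to those of $\gamma_d$, and that
$$
\|\nabla Y_i\cdot\nabla Y_j-w_i\delta_{ij}\|_{L^2(\gamma_n)}\to0\qquad\text{for all $i,j$.}
$$
Then the functions $H_\beta:=h_\beta(\tilde Y)$ satisfy $\la H_\beta,H_{\beta'}\ra\to\delta_{\beta\beta'}$ and $\|H_\beta-\pi_{w\cdot\beta}H_\beta\|\to0$.
\end{lemma}

\begin{proof}
If $R$ is a homogeneous polynomial of degree $2p$, then
$$
\int_S\tilde R=\frac{n^p}{n(n+2)\cdots(n+2p-2)}\int R\,d\gamma_n ,
$$
and for odd degrees both integrals vanish. The factor tends to $1$. Hence the joint moments of $\tilde Y$ on $S$ converge to those of $\gamma_d$, which gives the first claim.

Applying the formula to $R=\nabla Y_i\cdot\nabla Y_j$ and to $R^2$, we also get $\|\tilde R-w_i\delta_{ij}\|\to0$. The tangential gradients satisfy
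$$
\frac1n\nabla_S\tilde Y_i\cdot\nabla_S\tilde Y_j=\tilde R-\frac{w_iw_j}{n}\tilde Y_i\tilde Y_j .
$$
By the chain rule and the Cauchy--Schwarz inequality, it follows that
$$
\sum_l\frac{\Lambda_l}{n}\|\pi_lH_\beta\|^2=\frac1n\|\nabla_SH_\beta\|^2\to\sum_iw_i\int(\partial_ih_\beta)^2\,d\gamma_d=w\cdot\beta .
$$
As $H_\beta$ is a polynomial of degree at most $w\cdot\beta$, only the terms with $l\le w\cdot\beta$ occur. Since $\Lambda_l/n\to l$ and $\|H_\beta\|\to1$, we conclude that $\sum_{l\le w\cdot\beta}(w\cdot\beta-l)\|\pi_lH_\beta\|^2\to0$.
\end{proof}

We now introduce the polynomials which produce our frequencies. Let $m,N\in\N$ and $n:=m(2N+1)$. We write the points of $\R^n=\R^m\times\mathbb C^{m\times N}$ as $(\xi,z)$ and put
\begin{equation}\label{eq:P}
Y_i(z):=\frac{c_k}{\sqrt N}\sum_{\nu=1}^N\operatorname{Re}\bigl(z_{i\nu}^{k-1}\bigr),\qquad P_{m,N}(\xi,z):=\frac1{\sqrt m}\sum_{i=1}^m\xi_iY_i(z).
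\end{equation}
Here $c_k>0$ is chosen so that $\|Y_i\|_{L^2(\gamma_n)}=1$. The polynomial $P_{m,N}$ is harmonic and homogeneous of degree $k$.

\begin{lemma}\label{lem:P}
\begin{enumerate}
\item[(a)] The function $\hat P_{m,N}:=\tilde P_{m,N}/\|\tilde P_{m,N}\|$ is rigid.
\item[(b)] If $m$ is fixed and $N\to\infty$, then Lemma~\ref{lem:hermite} applies to $(\xi_1,\dots,\xi_m,Y_1,\dots,Y_m)$.
\item[(c)] If $m\to\infty$ and $N=N(m)$ is arbitrary, then Lemma~\ref{lem:hermite} applies to the single polynomial $P_{m,N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $G$ be the finite group generated by the following maps:
\begin{itemize}
\item the conjugation of a single variable $z_{i\nu}$, and its rotation by $\frac{2\pi}{k-1}$;
\item for each $i$, the map which changes the sign of $\xi_i$ and rotates $z_{i1},\dots,z_{iN}$ by $\frac{\pi}{k-1}$;
\item the permutations of the index $i$, and those of the index $\nu$.
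\end{itemize}
Then $P_{m,N}$ is $G$-invariant. Conversely, let $R$ be a $G$-invariant homogeneous polynomial of degree $k$. By the maps of the first kind, $R$ is a polynomial in the algebraically independent quantities $\xi_i$, $|z_{i\nu}|^2$ and $\operatorname{Re}(z_{i\nu}^{k-1})$. Since $k$ is odd, each of its monomials contains an odd power of some $\xi_i$. By the maps of the second kind, this monomial also contains a factor $\operatorname{Re}(z_{i\nu}^{k-1})$. So it is a multiple of $\xi_i\operatorname{Re}(z_{i\nu}^{k-1})$. The permutations force all coefficients to agree.

(b), (c) We use two standard facts, both of which follow by expanding powers. Consider i.i.d. random variables whose moments of each order are bounded independently of the number of terms. Their averages minus their mean tend to zero in $L^2$. If they are centered with variance one, then the moments of their normalized sums are bounded and converge to the Gaussian moments.

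We also note that $\int|\nabla R|^2d\gamma_n=p\int R^2d\gamma_n$ for harmonic homogeneous $R$ of degree $p$. Now $Y_i$ is a normalized sum of $N$ such terms, and $|\nabla Y_i|^2$ is an average of $N$ terms with mean $k-1$. The $2m$ polynomials in (b) depend on disjoint sets of variables, so (b) follows. Likewise, $P_{m,N}$ is a normalized sum of $m$ terms, and
$$
|\nabla P_{m,N}|^2=\frac1m\sum_{i=1}^m\bigl(Y_i^2+\xi_i^2|\nabla Y_i|^2\bigr)
$$
is an average of $m$ terms with mean $k$. The moments of these terms are bounded uniformly in $N$, and (c) follows.
\end{proof}

We abbreviate $E_{m,N}(\lambda):=E_{\hat P_{m,N}}(\lambda)/\tau(n/2)$. Below we use that nonnegative polynomials are dense in the cone of nonnegative functions in $L^2(\gamma_d)$. To see this, one approximates the square root of the given function by polynomials in $L^4(\gamma_d)$.

\begin{prop}\label{prop:lower}
For $\lambda\in J_k$ we have $\liminf\limits_{m\to\infty}\,\inf\limits_{N\in\N}E_{m,N}(\lambda)\ge E_\infty(\lambda)$.
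\end{prop}

\begin{proof}
Consider a sequence of pairs $(m,N)$ with $m\to\infty$ along which $E_{m,N}(\lambda)$ has a finite limit $e$. Let $f=f_{m,N}$ be the minimizers from Lemma~\ref{lem:criterion}. Since $\|\Pi f\|=1$, the norms $\|f\|$ are bounded by \eqref{eq:nlimit}. Passing to a diagonal subsequence, we may assume that the limits
$$
\phi_j:=\lim\,\la f,h_j(\tilde P_{m,N})\ra,\qquad j\in\N_0,
$$
exist. Lemmas~\ref{lem:hermite} and \ref{lem:P}(c) show that $\phi_1=1$ and $|\phi_j|\le\liminf\|\pi_{jk}f\|$. By \eqref{eq:nlimit}, we obtain $\sum_{j\ne1}\alpha_{jk}\phi_j^2\le e$. In particular, $\phi:=\sum_j\phi_jh_j$ belongs to $L^2(\gamma_1)$. For every nonnegative polynomial $q$ on $\R$ we have
$$
\int\phi\,q\,d\gamma_1=\lim\,\la f,q(\tilde P_{m,N})\ra\ge0 .
$$
Hence $\phi\ge0$, and therefore $E_\infty(\lambda)\le e$.
\end{proof}

The following strict inequality is the key step in the proof of Theorem~\ref{thm:main}(ii). Its proof uses no information on the shape of the minimizer in \eqref{eq:Einfty}.

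\begin{prop}\label{prop:upper}
Let $\lambda\in J_k$. For all sufficiently large $m$ we have
$$
\limsup_{N\to\infty}E_{m,N}(\lambda)<E_\infty(\lambda).
$$
\end{prop}

\begin{proof}
Let $m\ge3$, and denote the points of $\R^m\times\R^m$ by $(\xi,\eta)$. For $\Psi\in L^2(\gamma_{2m})$, let $\Psi_{i,j}$ be the part of its Hermite expansion which has degree $i$ in $\xi$ and degree $j$ in $\eta$. With $\alpha_l^+=\max\{\alpha_l,0\}$, we put
$$
\mathcal Q(\Psi):=\sum_{i,j\ge0}\alpha^+_{i+(k-1)j}\,\|\Psi_{i,j}\|^2_{L^2(\gamma_{2m})},\qquad
\ell(\Psi):=\int\Psi\,\frac{\xi\cdot\eta}{\sqrt m}\,d\gamma_{2m}.
$$

\emph{Step 1: A test function with $\ell(\Psi)=1$ and $\mathcal Q(\Psi)<E_\infty(\lambda)$.} Let $\phi$ be a minimizer in \eqref{eq:Einfty}. We put $\zeta:=\xi\cdot\eta/|\xi|$, which is a standard Gaussian variable independent of $\xi$, and we define
$$
\Psi:=\frac{|\xi|}{\sqrt m}\,\phi(\zeta)=\sum_{j\ge0}\phi_j\Psi^j,\qquad\text{where}\quad\Psi^j:=\frac{|\xi|}{\sqrt m}\,h_j(\zeta).
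$$
Then $\Psi\ge0$ and $\ell(\Psi)=\phi_1=1$. The function $\Psi^j$ has norm one and pure Hermite degree $j$ in $\eta$. Thus $p_j(i):=\|\Psi^j_{i,j}\|^2_{L^2(\gamma_{2m})}$ is a probability distribution on $\N_0$, and
\begin{equation}\label{eq:QPsi}
\mathcal Q(\Psi)=\sum_{j\ge0}\phi_j^2\,\mathcal Q(\Psi^j),\qquad \mathcal Q(\Psi^j)=\sum_{i\ge0}p_j(i)\,\alpha^+_{i+(k-1)j}.
\end{equation}
The mean of $p_j$ can be computed exactly. We have
$$
\sqrt m\,\nabla_\xi\Psi^j=h_j(\zeta)\frac{\xi}{|\xi|}+h_j'(\zeta)\Bigl(\eta-\zeta\frac{\xi}{|\xi|}\Bigr).
$$
The two terms are orthogonal. For fixed $\xi$, the vector in parentheses is a standard Gaussian vector in $\xi^\perp$ which is independent of $\zeta$. Since $\int(h_j')^2d\gamma_1=j$, we get
\begin{equation}\label{eq:mean}
\sum_ii\,p_j(i)=\int|\nabla_\xi\Psi^j|^2\,d\gamma_{2m}=\frac{1+j(m-1)}{m}=j-\frac{j-1}{m}.
\end{equation}

We now estimate the terms in \eqref{eq:QPsi}. For $j=1$ we have $\Psi^1=\xi\cdot\eta/\sqrt m$, so $\mathcal Q(\Psi^1)=\alpha_k^+=0$.

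For $j\ge2$, all indices $i+(k-1)j$ are at least $2k-2\ge k+1>\lambda$. The function $l\mapsto\tau(\frac{l-\lambda}{2})$ is concave and increasing on $(\lambda,\infty)$. Hence Jensen's inequality and \eqref{eq:mean} give
$$
\mathcal Q(\Psi^j)\le\tau\Bigl(\frac12\Bigl(jk-\frac{j-1}{m}-\lambda\Bigr)\Bigr)\le\alpha_{jk}.
$$

For $j=0$, the function $\Psi^0=|\xi|/\sqrt m$ is even, so $p_0$ is supported on the even integers. Moreover, $\Psi^0\in H^2(\gamma_m)$ and
$$
\sum_ii(i-1)\,p_0(i)=\int|\nabla^2\Psi^0|^2\,d\gamma_m=\frac{m-1}{m}\int\frac{d\gamma_m}{|\xi|^2}=\frac{m-1}{m(m-2)}.
$$
Together with \eqref{eq:mean}, this gives $\sum_ii(i-2)p_0(i)=\frac1{m(m-2)}$. By \eqref{eq:signs}, the number $\delta:=\frac12(\alpha_0-\alpha_2)$ is positive. Since $\alpha_i=O(i)$, there is a constant $C$, independent of $m$, such that
$$
\alpha_i\le\alpha_0-\delta i+Ci(i-2)\qquad\text{for all even $i\ge0$.}
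$$
Therefore
$$
\mathcal Q(\Psi^0)\le\alpha_0-\frac\delta m+\frac{C}{m(m-2)}<\alpha_0
$$
for large $m$. As $\phi_0=\int\phi\,d\gamma_1>0$, we conclude from \eqref{eq:QPsi} that $\mathcal Q(\Psi)<E_\infty(\lambda)$ for these $m$.

\emph{Step 2: Approximation by polynomials.} Fix such an $m$. For $\theta\in(0,1)$, let $T_\theta$ be the Mehler operator, which multiplies the component with indices $(i,j)$ by $\theta^{i+j}$. It maps nonnegative polynomials to nonnegative polynomials, and $\mathcal Q\circ T_\theta$ is continuous on $L^2(\gamma_{2m})$. Moreover, $\mathcal Q(T_\theta\Psi)\le\mathcal Q(\Psi)$ and $\ell(T_\theta\Psi)=\theta$. We take $\theta$ close to $1$ and apply $T_\theta$ to a nonnegative polynomial close to $\Psi$. After normalization, we obtain a polynomial $\Phi\ge0$ on $\R^{2m}$ with $\ell(\Phi)=1$ and $\mathcal Q(\Phi)<E_\infty(\lambda)$.

\emph{Step 3: Transfer to the sphere.} Let $f_N:=\Phi(\tilde\xi_1,\dots,\tilde\xi_m,\tilde Y_1,\dots,\tilde Y_m)\ge0$. The degree of $f_N$ is bounded independently of $N$. By Lemmas~\ref{lem:hermite} and \ref{lem:P}(b), as $N\to\infty$ we have
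$$
\la f_N,\hat P_{m,N}\ra\to\ell(\Phi)=1,\qquad\|\pi_lf_N\|^2\to\sum_{i+(k-1)j=l}\|\Phi_{i,j}\|_{L^2(\gamma_{2m})}^2 .
$$
Using $f_N/\la f_N,\hat P_{m,N}\ra$ as a test function and recalling \eqref{eq:nlimit}, we get $\limsup_NE_{m,N}(\lambda)\le\mathcal Q(\Phi)<E_\infty(\lambda)$.
\end{proof}

\section{Uniform bounds in a fixed dimension}\label{sec:fixed}

Here we derive two upper bounds for $|a_k(\lambda)|$ which hold whenever $\lambda\in J_k$ is a frequency. The first one rests on the following lemma, a variant of the classical majorization argument with Fej\'er kernels.

\begin{lemma}\label{lem:majorant}
There is a constant $C_n$, independent of $k$, such that every finite measure $g\ge0$ on $S$ satisfies
$$
\sum_{l\le k}\|\pi_lg\|^2\le C_n\sum_{l<k,\ l\text{ even}}\|\pi_lg\|^2 .
$$
\end{lemma}

\begin{proof}
All constants in this proof depend only on $n$. We partition $S$ into its nonempty intersections $V$ with the cubes of a grid of mesh $c/k$. Here $c$ is so small that two points of the same cell form an angle of at most $1/k$. For $R\ge1$, a ball of radius $R/k$ meets at most $CR^{n-1}$ cells. By dyadic summation,
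$$
\sup_V\sum_{V'}\bigl(1+k\operatorname{dist}(V,V')\bigr)^{-n}\le C .
$$
Let $\theta:=1-\frac1k$, so that $\theta^l\ge\frac14$ for $l\le k$. The Poisson kernel has the eigenvalues $\theta^l$ and satisfies
$$
\frac{1-\theta^2}{|\omega-\theta\omega'|^n}\le Ck^{n-1}(1+k|\omega-\omega'|)^{-n}\qquad\text{for $\omega,\omega'\in S$.}
$$
Using $2g(V)g(V')\le g(V)^2+g(V')^2$, we infer that
\begin{equation}\label{eq:cells}
\sum_{l\le k}\|\pi_lg\|^2\le4\iint\frac{1-\theta^2}{|\omega-\theta\omega'|^n}\,dg(\omega)dg(\omega')\le Ck^{n-1}\sum_Vg(V)^2 .
\end{equation}

Next, let $Z$ be the reproducing kernel of the spherical polynomials of degree at most $\frac{k-1}{2}$, and let $M\ge ck^{n-1}$ be the dimension of this space. Then $|Z|\le M=Z(\omega,\omega)$. As a function of the angle between its arguments, $Z$ is a trigonometric polynomial of degree $\frac{k-1}2$. So Bernstein's inequality gives $Z\ge M/2$ on each set $V\times V$.

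The kernel $K:=Z^2/M$ is nonnegative, has integral one in each variable, and is a polynomial of degree $k-1$ in $\omega\cdot\omega'$. Its eigenvalues therefore lie in $[-1,1]$ and vanish for $l\ge k$. Hence
$$
\frac M4\sum_Vg(V)^2\le\iint\bigl(K(\omega,\omega')+K(\omega,-\omega')\bigr)\,dg(\omega)dg(\omega')\le2\sum_{l<k,\ l\text{ even}}\|\pi_lg\|^2 .
$$
Together with \eqref{eq:cells}, this proves the claim.
\end{proof}

\begin{prop}\label{prop:fixed}
Let $\lambda\in\cF_{n,s}\cap J_k$.
\begin{enumerate}
\item[(a)] We have $|\alpha_k(\lambda)|\le C_n\,\alpha_0(\lambda)$, with $C_n$ as in Lemma~\ref{lem:majorant}.
\item[(b)] If $p,q\ge0$ are such that $a_l(\lambda)\le p+q\Lambda_l/\Lambda_k$ for all even $l$, then $|a_k(\lambda)|\le p+q$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f\ne0$ solve \eqref{eq:compl}. The distribution $g:=Af$ is nonnegative, so it is a finite measure, and $\pi_0g=a_0\pi_0f\ne0$.

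(a) By \eqref{eq:monotone} and Lemma~\ref{lem:majorant},
$$
0=\la f,g\ra=\sum_l\frac{\|\pi_lg\|^2}{a_l}\ge\Bigl(\frac1{a_0}-\frac{C_n}{|a_k|}\Bigr)\sum_{l<k,\ l\text{ even}}\|\pi_lg\|^2 .
$$
Thus $|a_k|\le C_na_0$. The claim follows, since $a_l/\alpha_l$ is positive and increasing in $l$.

(b) Let $P:=\Pi f\ne0$ and $X:=-\la P,AP\ra>0$. Then $\la P,g\ra=-X$, and $\la f,A^+f\ra=X$ by \eqref{eq:compl}. We test $g\ge0$ with $2P^+=|P|+P$. Since $|P|$ is even, we have $\Pi|P|=0$, and so
$$
X\le\la|P|,g\ra=\la|P|,A^+f\ra\le\la|P|,A^+|P|\ra^{1/2}X^{1/2}.
$$
Moreover, $\|\nabla_S|P|\|^2=\|\nabla_SP\|^2\le\Lambda_k\|P\|^2$. With \eqref{eq:monotone}, we conclude that
$$
|a_k|\,\|P\|^2\le X\le\la|P|,A^+|P|\ra\le(p+q)\|P\|^2 .\qedhere
$$
\end{proof}

\section{Conclusion of the proofs}\label{sec:end}

It remains to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. We need one elementary inequality.

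\begin{lemma}\label{lem:numerical}
Let $s\in(0,\frac14]$, $\rho:=\cos\pi s$ and $L:=\bigl(\frac2{\pi\rho}+1-\frac2\pi\bigr)^{-1}$. Then
$$
L>U:=\max\Bigl\{1-s,\ 2^{-s}\rho+\frac s2\Bigr\}.
$$
\end{lemma}

\begin{proof}
The Taylor coefficients of the secant are nonnegative, so $\frac1\rho-1\le16(\sqrt2-1)s^2$. Hence $\frac1L\le1+5s^2$. Since $5s(1-s)<1$, we have $(1-s)(1+5s^2)<1$, and thus $L>1-s$.

Next, $1-\rho=2\sin^2\frac{\pi s}{2}\ge4s^2$. Concavity on $[0,\frac14]$ gives $\rho\ge1-\frac65s$ and $1-2^{-s}\ge\frac35s$. Moreover,
$$
L=\frac{\rho}{1-(1-\frac2\pi)(1-\rho)}\ge\rho\Bigl(1+\frac{1-\rho}{3}\Bigr).
$$
Therefore
$$
L-2^{-s}\rho\ge\Bigl(1-\frac65s\Bigr)\Bigl(\frac35s+\frac43s^2\Bigr)\ge\frac35s>\frac s2 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is contained in Lemma~\ref{lem:Einfty}.

For part (ii), let $\lambda'\in J_k$ with $\lambda'<\lambda_{k,s}$. It suffices to find an element of $\cF_{\infty,s}$ in $(\lambda',\lambda_{k,s})$. By Lemma~\ref{lem:Einfty}, we have $E_\infty(\lambda')>|\alpha_k(\lambda')|$ and $E_\infty(\lambda_{k,s})=|\alpha_k(\lambda_{k,s})|$. We first choose $m$ large and then $N$ large, and we put $n=m(2N+1)$ and $P=\hat P_{m,N}$. Propositions~\ref{prop:lower} and \ref{prop:upper}, together with \eqref{eq:nlimit}, then give
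$$
E_P(\lambda')>|a_k(\lambda')|\qquad\text{and}\qquad E_P(\lambda_{k,s})<|a_k(\lambda_{k,s})| .
$$
By continuity, $E_P(\lambda)=|a_k(\lambda)|$ for some $\lambda\in(\lambda',\lambda_{k,s})$. Lemma~\ref{lem:criterion} shows that $\lambda\in\cF_{n,s}$.

For part (iii), we fix $s$ and $n$, and we may assume that $n\ge2$. Suppose, to the contrary, that $\lambda_{k,s}=k+t_k$ lies in the closure of $\cF_{n,s}$ along a sequence of odd integers $k\to\infty$. All limits below are taken along this sequence, and the numbers $\alpha_l$ are evaluated at $\lambda_{k,s}$ unless indicated otherwise. By \eqref{eq:signs} and Lemma~\ref{lem:tau}, we have
\begin{equation}\label{eq:klimit}
\alpha_0=(1+o(1))\,\rho_e(t_k)\Bigl(\frac k2\Bigr)^s,\qquad\alpha_{2k}=(1+o(1))\Bigl(\frac k2\Bigr)^s,\qquad|\alpha_k|\le2\rho_o(t_k).
\end{equation}
Moreover, $|\alpha_k|=E_\infty(\lambda_{k,s})\ge\min\{\alpha_0,\alpha_{2k}\}$ and $t_k>s$. Since $\rho_o$ and $1/\rho_e$ are bounded on compact subsets of $[s,\min\{2s,1\})$, it follows that
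\begin{equation}\label{eq:tk}
t_k\to\min\{2s,1\}.
\end{equation}

\emph{Case 1: $s\ge\frac12$.} Here \eqref{eq:tk} gives $\rho_e(t_k)\to0$, so $\alpha_0/\alpha_{2k}\to0$. By Proposition~\ref{prop:fixed}(a) and continuity, we have $|\alpha_k|\le C_n\alpha_0$. Let $\phi=\phi^{(k)}$ be a minimizer for $E_\infty(\lambda_{k,s})$. Then
$$
\alpha_0\phi_0^2+\alpha_{2k}\sum_{j\ge2}\phi_j^2\le E_\infty(\lambda_{k,s})=|\alpha_k|\le C_n\alpha_0 .
$$
So $\phi_0$ stays bounded, while $\sum_{j\ge2}\phi_j^2\to0$. A subsequence of the nonnegative functions $\phi^{(k)}$ therefore converges in $L^2(\gamma_1)$ to $\zeta\mapsto c+\zeta$ for some $c\in\R$. This is impossible, since $c+\zeta$ changes sign.

\emph{Case 2: $s\le\frac14$.} Now \eqref{eq:tk} gives $\rho_e(t_k)\to\rho=\cos\pi s$. By \eqref{eq:Elower} and \eqref{eq:klimit},
\begin{equation}\label{eq:final1}
|\alpha_k|\ge(L+o(1))\Bigl(\frac k2\Bigr)^s .
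\end{equation}
We choose $\lambda=\lambda(k)\in\cF_{n,s}\cap J_k$ so close to $\lambda_{k,s}$ that $\lambda-\lambda_{k,s}\to0$ and $\alpha_k(\lambda)/\alpha_k\to1$. For even $l<k$, we have by \eqref{eq:monotone}
$$
a_l(\lambda)\le a_0(\lambda)=(\rho+o(1))\Bigl(\frac k2\Bigr)^{2s}.
$$
For $l>k$ we use $\tau(x)\le x^s$ and $\Lambda_l-\Lambda_k=(l-k)(l+k+n-2)$. Uniformly in $l$, we obtain
$$
a_l(\lambda)\le\Bigl(\frac{(l+k+n+1)(l-k)}{4}\Bigr)^s\le(1+o(1))\Bigl(\frac k2\Bigr)^{2s}\Bigl(\frac{\Lambda_l}{\Lambda_k}-1\Bigr)^s .
$$
The concave function $x\mapsto(x-1)^s$ lies below its tangent at $x=3$, that is,
$$
(x-1)^s\le2^s\Bigl(1-\frac{3s}{2}\Bigr)+2^{s-1}s\,x\qquad\text{for $x\ge1$.}
$$
Proposition~\ref{prop:fixed}(b) now yields
$$
|a_k(\lambda)|\le(1+o(1))\Bigl(\frac k2\Bigr)^{2s}\Bigl(\max\Bigl\{\rho,\,2^s\Bigl(1-\frac{3s}2\Bigr)\Bigr\}+2^{s-1}s\Bigr)=(U+o(1))\,k^s\Bigl(\frac k2\Bigr)^s .
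$$
Since $n$ is fixed, \eqref{eq:a} gives $|a_k(\lambda)|=(1+o(1))k^s|\alpha_k(\lambda)|$. Hence $|\alpha_k|\le(U+o(1))(\frac k2)^s$. In view of \eqref{eq:final1}, this contradicts Lemma~\ref{lem:numerical}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main}(i) and (ii), the set $\cF_{\infty,s}\cap(k+s,k+1)$ is infinite. It is the increasing union of the sets $\cF_{n,s}\cap(k+s,k+1)$, which proves (i).

For (ii), let $n$ be given. By Theorem~\ref{thm:main}(iii), there are an odd $k$ and a neighborhood of $\lambda_{k,s}$ which does not meet $\cF_{n,s}$. By Theorem~\ref{thm:main}(ii), this neighborhood contains infinitely many elements of $\cF_{\infty,s}$. In particular, the sequence $(\cF_{n,s})_n$ is not eventually constant.
\end{proof}

\appendix
\section{On separation of variables}

We give the proof of Proposition~\ref{prop:reduction}. Let $S^n_+$ be the upper unit hemisphere of $\R^{n+1}$, and let $W:=H^1(S^n_+,y^{1-2s})$. We use two standard facts on weighted Sobolev spaces: $W$ embeds compactly into $L^2(S^n_+,y^{1-2s})$, and the trace operator $T:W\to H^s(S)$ is bounded and onto. For $w,v\in W$ we put
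$$
\mathfrak q(w,v):=\int_{S^n_+}y^{1-2s}\bigl(\nabla w\cdot\nabla v-\lambda(\lambda+n-2s)wv\bigr).
$$

In polar coordinates $(r,\vartheta)$, the homogeneous functions under consideration are the even extensions of $u=r^\lambda w(\vartheta)$ with $w\in W$. Integrating by parts in $r$, we see that the left side of \eqref{eq:weak} equals $2\mathfrak q(w,\bar v)$, where
$$
\bar v(\vartheta):=\int_0^\infty v(r\vartheta)\,r^{\lambda+n-1-2s}\,dr .
$$
It follows that $u$ solves \eqref{eq:thin} if and only if
\begin{equation}\label{eq:hemisphere}
Tw\ge0,\qquad\mathfrak q(w,w)=0,\qquad\mathfrak q(w,v)\ge0\quad\text{for all $v\in W$ with $Tv\ge0$.}
\end{equation}
Indeed, for necessity one tests \eqref{eq:weak} with $\chi(r)v(\vartheta)$ and with $\pm\chi(r)u$, where $0\le\chi\le1$ is a cut-off function. For sufficiency, let $v$ be admissible in \eqref{eq:weak}, and take $\chi=1$ on its support. Then $v+\chi u$ has nonnegative trace, and $\overline{\chi u}$ is a multiple of $w$. Thus $\mathfrak q(w,\bar v)=\mathfrak q(w,\overline{v+\chi u})\ge0$.

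By \eqref{eq:hemisphere}, we have
\begin{equation}\label{eq:interior}
\mathfrak q(w,v)=0\qquad\text{for all $v\in\ker T$.}
\end{equation}
Solutions of \eqref{eq:interior} are smooth in the open hemisphere, and we may expand them in spherical harmonics with respect to $x/|x|$. The component which belongs to a spherical harmonic $Y$ of degree $l$ solves a hypergeometric equation in $|x|^2$ and is regular at $x=0$. It is therefore a multiple of
$$
w_Y(x,y):=|x|^l\,Y\Bigl(\frac x{|x|}\Bigr)\,{}_2F_1\Bigl(\frac{l-\lambda}{2},\frac{l+n+\lambda}{2}-s;\,l+\frac n2;\,|x|^2\Bigr).
$$
Since $1-|x|^2=y^2$, Gauss' connection formula \cite[\S15.8]{DLMF} gives, as $y\to0^+$,
$$
w_Y=\frac{\Gamma(l+\frac n2)\Gamma(s)}{\Gamma(\frac{l+n+\lambda}{2})\Gamma(\frac{l-\lambda}{2}+s)}\Bigl(1-\frac{\Gamma(1-s)}{\Gamma(1+s)}\,a_l(\lambda)\,y^{2s}+O(y^2)\Bigr)Y .
$$
This expansion may be differentiated in $y$. The first factor is nonzero, because $J_k$ does not meet $2s+\N_0$. Hence the only solution of \eqref{eq:interior} with $Tw=0$ is $w=0$. By the Fredholm alternative, every $f\in H^s(S)$ is the trace of a unique solution $w$ of \eqref{eq:interior}, and $w$ depends continuously on $f$.

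Green's formula and the above expansion give
$$
\mathfrak q(w,v)=\kappa\,\la Tv,A_\lambda f\ra\qquad\text{for all $v\in W$,}
$$
with a constant $\kappa=\kappa(n,s)>0$. This holds first for spherical harmonics $f$, and then for all $f\in H^s(S)$ by density. Since $T$ is onto, \eqref{eq:hemisphere} is equivalent to \eqref{eq:interior} together with \eqref{eq:compl} for $f=Tw$. This proves Proposition~\ref{prop:reduction}.

\end{document}
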